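\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\BB}{\mathbb B}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}

\title[The Nazarov--Treil--Volberg Bellman function]
{A short proof of the explicit formula for the Nazarov--Treil--Volberg
Bellman function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ba\~nuelos and Os\k{e}kowski found an explicit Bellman function for the
bilinear form of Burkholder's sharp inequality for the Haar system. We give
a short, self-contained proof of their theorem, for all $1<p<\infty$ and all
Hilbert spaces. We write the function as a single infimum over one real
parameter. The main inequality then follows from H\"older's inequality for
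two-term sums, and the explicit formula is the condition for a critical
point. No martingales or extremal examples are needed. A separate short
argument shows that the function is the least possible.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cH\ne\{0\}$ be a real Hilbert space (a complex space is regarded as a
real one). Let $1<p<\infty$, $q=p/(p-1)$, $p^*=\max\{p,q\}$, and
\[
\cD=\{(\zeta,\eta,Z,H)\in\cH\times\cH\times\R\times\R:\
Z\ge|\zeta|^p,\ H\ge|\eta|^q\}.
\]
The approach of Nazarov, Treil and Volberg \cite{NT,NTV} to the
unconditional constant of the Haar system calls for a function $B$ on $\cD$
with the following two properties.
\begin{itemize}
\item[(I)] $0\le B(\zeta,\eta,Z,H)\le(p^*-1)Z^{1/p}H^{1/q}$.
\item[(II)] For all $a_\pm=(\zeta_\pm,\eta_\pm,Z_\pm,H_\pm)\in\cD$,
\[
B\Big(\frac{a_++a_-}2\Big)-\frac{B(a_+)+B(a_-)}2\ \ge\
\Big|\frac{\zeta_+-\zeta_-}2\Big|\,\Big|\frac{\eta_+-\eta_-}2\Big|.
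\]
\end{itemize}

For $1<p\le2$ put
\[
c=\frac1{p-1}=p^*-1,\qquad
\kappa(t)=(1-(p-1)t)(1+t)^{p-1},\qquad
\delta(t)=t(1+t)^{p-2}.
\]
Writing $x=|\zeta|$ and $v=|\eta|$, define
\[
\cB_p(\zeta,\eta,Z,H)=
\begin{cases}
c\,(Z-x^p)^{1/p}(H-v^q)^{1/q}&\text{if }v^qZ\ge x^pH\quad\text{(case A)},\\[2pt]
\gamma Z^{1/p}H^{1/q}-xvY&\text{if }v^qZ<x^pH\quad\text{(case B)},
\end{cases}
\]
where $(\gamma,Y)$ solves
\begin{equation}\label{system}
x^p\kappa(Y)=Z\kappa(\gamma),\qquad
\frac{\delta(Y)}{\delta(\gamma)}=\Big(\frac{v^qZ}{x^pH}\Big)^{1/q},\qquad
0\le Y<\gamma<c.
\end{equation}
On the boundary $Z=x^p$ the system degenerates, and there $\cB_p=0$, as in
\cite[\S2]{BO}.

\begin{theorem}[Ba\~nuelos--Os\k{e}kowski {\cite[Theorem 1.1]{BO}}]\label{main}
Let $1<p\le2$. In case B with $Z>x^p$, the system \eqref{system} has exactly
one solution. The function $\cB_p$ satisfies \textup{(I)} and \textup{(II)}.
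For $p>2$, the function $(\zeta,\eta,Z,H)\mapsto\cB_q(\eta,\zeta,H,Z)$
satisfies \textup{(I)} and \textup{(II)}.
\end{theorem}

Conditions (I) and (II) are unchanged when $(\zeta,Z,p)$ and $(\eta,H,q)$
are interchanged. So the last assertion follows from the others, and
\emph{from now on $1<p\le2$}.

\subsection*{Previous work}
The constant $p^*-1$ is due to Burkholder \cite{Bu1,Bu2}, and the existence
of some function satisfying (I) and (II) follows from his inequality by
duality. Nazarov and Treil \cite{NT} constructed explicit functions with a
larger constant. Ba\~nuelos, Ga{\l}\k{a}zka and Os\k{e}kowski \cite{BGO}
found a related function of two variables that gives the sharp constant. See
the introduction of \cite{BO2} for a recent account.

The only proof of Theorem~\ref{main} known to me is the original one. It
shows that $\cB_p$ equals the abstract Bellman function $\BB_p$ (defined in
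Section~\ref{sec:min}), and so inherits (I) and (II) from it. This needs
both inequalities between the two functions. The bound $\BB_p\le\cB_p$ uses
a family of special functions $b_{p,\gamma}$, the corresponding martingale
inequalities, and a minimization in two parameters over several regions. The
bound $\BB_p\ge\cB_p$ uses two families of Markov martingales, the
asymptotics of their moments, and a theorem of Maurey to return to the
dyadic filtration.

\subsection*{What is new}
The contribution of this note is the proof. It rests on the representation
\begin{equation}\label{rep}
\cB_p(\zeta,\eta,Z,H)=\inf\big\{H^{1/q}N-|\eta|\,y:\ \ y,N\ge0,\ \
u(Z^{1/p},N)=u(|\zeta|,y)\big\},
\end{equation}
valid on all of $\cD$, where $u$ is the single elementary function
\eqref{u}. We check (I) and (II) directly for the right-hand side, with no
distinction of cases (Section~\ref{sec:II}). One monotonicity argument then
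evaluates the infimum, and also gives existence and uniqueness in
\eqref{system} (Section~\ref{sec:eval}). The abstract function, the family
$b_{p,\gamma}$, the minimization in two parameters and the entire lower
bound drop out of the proof. Only calculus and H\"older's inequality are
used; in particular, Burkholder's inequality is not assumed. The identity
$\cB_p=\BB_p$ is not part of Theorem~\ref{main}, but we recover it in
Section~\ref{sec:min}, also without probability.

Several ingredients are borrowed. The function $u$ and its concavity,
Lemma~\ref{lem}(b), are Burkholder's \cite{Bu1,Bu2,Bu3}. An implicit equation
of the form in \eqref{rep} is how he describes his Bellman function of three
variables; see \cite[\S5]{Bu1} and Vasyunin and Volberg
\cite[Theorem~1]{VV}. The idea of applying H\"older's inequality after a free
shift comes from \cite[\S4]{BO}. Everything we need about these ingredients
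is proved below.

\section{Burkholder's function}

For $x,y\ge0$ let
\begin{equation}\label{u}
u(x,y)=
\begin{cases}
p^{2-p}(x+y)^{p-1}(y-cx)&\text{if }y\le cx,\\
y^p-c^px^p&\text{if }y\ge cx.
\end{cases}
\end{equation}
This function is homogeneous of degree $p$, has the sign of $y-cx$, and is
strictly decreasing in $x$. Differentiating the two formulas gives
\begin{equation}\label{uy}
u_y(x,y)=p\,y^{p-1}\min\Big\{1,\frac{py}{x+y}\Big\}^{2-p}\qquad(y>0).
\end{equation}
So $u$ increases strictly to $+\infty$ in $y$. On the ray $y=cx$ both
formulas vanish and have the same $y$-derivative. Hence $u$ is $C^1$ on
$[0,\infty)^2$. Note also that $u_x(0,y)=u_y(x,0)=0$.

\begin{lemma}\label{lem}
\textup{(a)} The function $(Z,G)\mapsto u(Z^{1/p},G^{1/p})$ is convex on
$[0,\infty)^2$.

\textup{(b)} If $\zeta,w,h,k\in\cH$ and $|k|=|h|$, then
$f(t)=u(|\zeta+th|,|w+tk|)$ is concave on $\R$.
\end{lemma}

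\begin{proof}
(a) Let $\phi(r)=u(1,r^{1/p})$. By \eqref{uy},
$\phi'(t^p)=\min\{1,pt/(1+t)\}^{2-p}$, which is nondecreasing in $t$. So
$\phi$ is convex, and therefore so is $Z\phi(G/Z)=u(Z^{1/p},G^{1/p})$ for
$Z>0$. Continuity covers $Z=0$.

(b) Put $x=|\zeta+th|$, $y=|w+tk|$ and $s=x+y$. These are convex functions
of $t$, and $|x'|,|y'|\le|h|$. By continuity in $(\zeta,w)$ we may assume
that $\zeta\neq0$, $w\ne0$ and $|w|\ne c|\zeta|$. Then the polynomials $x^2$,
$y^2$ and $y^2-c^2x^2$ have finitely many zeros. The derivative
$f'=u_xx'+u_yy'$ extends continuously across these zeros, since $u$ is $C^1$
and $u_x(0,y)=u_y(x,0)=0$. So it suffices to show that $f''\le0$ at all other
points.

Suppose that $0<y<cx$. The quantity $m=ys'-sx'=yy'-xx'$ is constant, because
$|k|=|h|$. From $f=p^{2-p}(s^p-qxs^{p-1})$ we get
\[
p^{p-3}f'=s^{p-2}(ys'-csx')=ms^{p-2}-(c-1)s^{p-1}x'.
\]
Since $(c-1)(p-1)=2-p$ and $m+sx'=ys'$, it follows that
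\[
p^{p-3}f''=-(2-p)s^{p-3}y(s')^2-(c-1)s^{p-1}x''\le0.
\]

Suppose that $0<cx<y$. We have
$(x^p)''=px^{p-2}\big(|h|^2-(2-p)(x')^2\big)$, and likewise for $y$. Hence
\[
f''\le p|h|^2\big(y^{p-2}-c^p(p-1)x^{p-2}\big)
=p|h|^2\big(y^{p-2}-c\,(cx)^{p-2}\big)\le0,
\]
because $p\le2$ and $c\ge1$.
\end{proof}

\section{The infimum satisfies (I) and (II)}\label{sec:II}

Let $x,y\ge0$ and $Z\ge x^p$. Since $u(Z^{1/p},y)\le u(x,y)$, there is a
unique $N=N(x,y,Z)\geq0$ with
\begin{equation}\label{N}
u(Z^{1/p},N)=u(x,y).
\end{equation}
It satisfies $N\ge y$, with equality exactly when $Z=x^p$. Define $B$ on
$\cD$ by
\begin{equation}\label{B}
B(\zeta,\eta,Z,H)=\inf_{w\in\cH}
\big\{H^{1/q}N(|\zeta|,|w|,Z)-\langle w,\eta\rangle\big\}.
\end{equation}
Optimizing over the direction of $w$ shows that $B$ is the right-hand side of
\eqref{rep}.

\begin{proof}[Proof of \textup{(I)} for $B$]
We have $B\ge0$ because $N\ge|w|$ and $H^{1/q}\ge|\eta|$. For the upper bound
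take $w=0$. Then $u(|\zeta|,0)\le0=u(Z^{1/p},cZ^{1/p})$, so
$N\le cZ^{1/p}$.
\end{proof}

\begin{proof}[Proof of \textup{(II)} for $B$]
Let $a=(\zeta,\eta,Z,H)$ be the midpoint of
$a_\pm=(\zeta\pm h,\eta\pm l,Z_\pm,H_\pm)$. Choose $k\in\cH$ with $|k|=|h|$
and $\langle k,l\rangle=|h||l|$. Given $w\in\cH$, put
\[
N_\pm=N(|\zeta\pm h|,|w\pm k|,Z_\pm),\qquad
M=\Big(\frac{N_+^p+N_-^p}2\Big)^{1/p}.
\]
By Lemma~\ref{lem}(a), then \eqref{N}, then Lemma~\ref{lem}(b),
\[
u(Z^{1/p},M)\le\frac12\sum_\pm u(Z_\pm^{1/p},N_\pm)
=\frac12\sum_\pm u(|\zeta\pm h|,|w\pm k|)\le u(|\zeta|,|w|).
\]
Thus $M\le N(|\zeta|,|w|,Z)$. Now use the vectors $w\pm k$ in the definition
of $B(a_\pm)$, and apply H\"older's inequality:
\begin{align*}
\frac{B(a_+)+B(a_-)}2
&\le\frac12\sum_\pm\big(H_\pm^{1/q}N_\pm-\langle w\pm k,\eta\pm l\rangle\big)\\
&\le H^{1/q}M-\langle w,\eta\rangle-\langle k,l\rangle\\
&\le H^{1/q}N(|\zeta|,|w|,Z)-\langle w,\eta\rangle-|h||l|.
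\end{align*}
Taking the infimum over $w$ gives (II).
\end{proof}

\section{The infimum equals $\cB_p$}\label{sec:eval}

Fix a point of $\cD$. Write $x=|\zeta|$, $v=|\eta|$ and $N(y)=N(x,y,Z)$, so
that
\[
B=\inf_{y\ge0}\big\{H^{1/q}N(y)-vy\big\}.
\]
If $Z=x^p$, then $N(y)=y$ and $B=0=\cB_p$. So assume $Z>x^p$. Then $N>0$, and
by \eqref{N} the function $N$ is $C^1$ on $[0,\infty)$, with
$N'(y)=u_y(x,y)/u_y(Z^{1/p},N)$. In particular $N'(0)=0$. We claim that
\emph{$N'$ increases strictly from $0$ to $1$}.

For $y\ge cx$ both sides of \eqref{N} are nonnegative, so
\begin{equation}\label{upper}
N^p=y^p+c^p(Z-x^p),\qquad N'=(y/N)^{p-1}.
\end{equation}
On this range $N'$ increases strictly from $N'(cx)=(x^p/Z)^{1/q}$ to the
limit $1$.

For $0\le y<cx$ both sides of \eqref{N} are negative. Put $Y=y/x$ and
$\gamma=N/Z^{1/p}$; both lie in $[0,c)$. Equation \eqref{N} and the formula
for $N'$ become
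\begin{equation}\label{lower}
x^p\kappa(Y)=Z\kappa(\gamma),\qquad
N'=\Big(\frac{x^p}Z\Big)^{1/q}\frac{\delta(Y)}{\delta(\gamma)}.
\end{equation}
Direct differentiation gives
\[
\kappa'=-p(p-1)\delta,\qquad
(\log\delta)'(t)=\frac{p-1}t+\frac{2-p}{t(1+t)}.
\]
Since $\kappa$ is positive and strictly decreasing on $[0,c)$, the first
equation in \eqref{lower} determines $\gamma$ from $Y$ and forces
$Y<\gamma$. Since $(\log\delta)'$ is positive and decreasing, for $0<Y<c$ we
obtain
\[
\frac{d\gamma}{dY}=\frac{x^p\delta(Y)}{Z\delta(\gamma)}<1,\qquad
\frac d{dY}\log\frac{\delta(Y)}{\delta(\gamma)}
=(\log\delta)'(Y)-(\log\delta)'(\gamma)\frac{d\gamma}{dY}>0.
\]
This proves the claim.

If $H=v^q$, then $B=0=\cB_p$, because $N(y)-y\to0$ as $y\to\infty$ by
\eqref{upper}. So assume $H>v^q$. By the claim, the equation
\begin{equation}\label{crit}
N'(y)=(v^q/H)^{1/q}
\end{equation}
has exactly one solution $y\ge0$, and the infimum is attained there. Comparing
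with $N'(cx)=(x^p/Z)^{1/q}$, we see that $y\ge cx$ in case A and $y<cx$ in
case B.

\emph{Case A.} Put $\rho=v^q/H$. By \eqref{upper} and \eqref{crit},
$y^p=\rho N^p$, and so $(1-\rho)N^p=c^p(Z-x^p)$. Hence
\[
B=H^{1/q}N-vy=H^{1/q}N(1-\rho)=c\,(Z-x^p)^{1/p}(H-v^q)^{1/q}.
\]

\emph{Case B.} By \eqref{lower}, a pair $(\gamma,Y)$ solves \eqref{system}
if and only if $y=xY$ solves \eqref{crit} and $\gamma=N(y)/Z^{1/p}$. So
\eqref{system} has exactly one solution, and
\[
B=H^{1/q}N-vy=\gamma Z^{1/p}H^{1/q}-xvY.
\]

Thus $B=\cB_p$ on $\cD$. This proves \eqref{rep} and completes the proof of
Theorem~\ref{main}.\qed

\section{A complement: minimality}\label{sec:min}

This section is not needed for Theorem~\ref{main}. The abstract Bellman
function of Nazarov and Treil is
\[
\BB_p(\zeta,\eta,Z,H)=\frac14\sup\sum_I
|\varphi_{I_+}-\varphi_{I_-}|\,|\psi_{I_+}-\psi_{I_-}|\,|I|.
\]
Here $I$ runs over the dyadic subintervals of $[0,1)$, $I_\pm$ are the halves
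of $I$, and $\varphi_I$ is the average of $\varphi$ over $I$. The supremum is
over all $\varphi,\psi\colon[0,1)\to\cH$ with $\int\varphi=\zeta$,
$\int\psi=\eta$, $\int|\varphi|^p\le Z$ and $\int|\psi|^q\le H$.

\begin{theorem}[\cite{BO}]
We have $\cB_p=\BB_p$, and this is the least nonnegative function on $\cD$
that satisfies \textup{(II)}.
\end{theorem}

\begin{proof}
We begin with two standard observations from \cite{NT}. First, every
nonnegative function satisfying (II) dominates $\BB_p$. Indeed, for admissible
$\varphi,\psi$ the points
\[
a_I=\Big(\varphi_I,\ \psi_I,\ (|\varphi|^p)_I+Z-{\textstyle\int}|\varphi|^p,\
(|\psi|^q)_I+H-{\textstyle\int}|\psi|^q\Big)
\]
lie in $\cD$, and $a_I$ is the midpoint of $a_{I_\pm}$. Apply (II) to
$a_{I_\pm}$, multiply by $|I|$, sum over the first $n$ generations, and let
$n\to\infty$. In particular $0\le\BB_p\le\cB_p$, by Theorem~\ref{main}.
Second, $\BB_p$ satisfies (II), as one sees by placing test functions for
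$a_\pm$ on the two halves of $[0,1)$.

It remains to show that $\BB_p\ge\cB_p$ where $Z>|\zeta|^p$ and $H>|\eta|^q$,
since $\cB_p=0$ elsewhere. Fix unit vectors $e_1,e_2$. For real $x,v$ put
$F(x,v,Z,H)=\BB_p(xe_1,ve_2,Z,H)$ and $L(x,v,Z,H)=(x-1)v$. Rescaling the test
functions gives
\begin{equation}\label{hom}
F(\lambda x,\mu v,|\lambda|^pZ,|\mu|^qH)=|\lambda\mu|\,F(x,v,Z,H)
\qquad(\lambda,\mu\ne0).
\end{equation}
By (II), the functions $F$ and $F\pm L$ are midpoint concave. They are bounded
on every segment, so they are concave, and continuous in the interior of their
domain. Let $Q_\pm=(1,\pm1,1,1)$.

\emph{Step 1.} Let $0<\gamma<c$ and $R=(1+\gamma)/(1-(p-1)\gamma)$. Note that
$R=(1+\gamma)^p/\kappa(\gamma)>(1+\gamma)^p$. We claim that
\begin{equation}\label{axis}
F(1+\gamma,0,R,R)\ge\gamma R.
\end{equation}
We use one cycle of a self-similar splitting, in the spirit of the examples in
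\cite{Bu1,BO}. For small $\e>0$ put
\[
\sigma=\frac{1+\e}{1-\e},\qquad
\lambda=\frac{1+\gamma\sigma}{1+\gamma},\qquad
r=\frac{\sigma-1}{\sigma-\lambda^p}.
\]
As $\e\to0$ we have $1/r\to1-p\gamma/(1+\gamma)=1/R$. So for small $\e$ we
have $\sigma>\lambda^p$, and the points
\[
P=(1+\gamma,0,r,r),\qquad
P^*=(\lambda(1+\gamma),0,\lambda^pr,\lambda^pr),\qquad
S=(1-\e)P^*+\e Q_+
\]
lie in the domain. The choice of $\lambda$ and $r$ gives
$(1+\e)P=S+\e Q_-$. The function $L$ vanishes at $P$, $P^*$ and $Q_\pm$, and
$L(S)=\gamma\e(1+\e)$. Also $F(P^*)=\lambda^pF(P)$, by \eqref{hom} with
$\mu=\lambda^{p-1}$. Since $F(Q_\pm)\ge0$, the concavity of $F+L$ and then of
$F-L$ gives
\[
(1+\e)F(P)\ge F(S)+L(S)\ge(1-\e)F(P^*)+2L(S)
\ge(1-\e)\lambda^pF(P)+2\gamma\e.
\]
Dividing by $1-\e$, we get $(\sigma-\lambda^p)F(P)\ge\gamma(\sigma-1)$, that
is, $F(P)\ge\gamma r$. Letting $\e\to0$ proves \eqref{axis}.

\emph{Step 2: case B.} Let $x,v\ge0$, and let $(\gamma,Y)$ solve
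\eqref{system}. The scaling in \eqref{hom} leaves $(\gamma,Y)$ unchanged and
multiplies $\cB_p$ by $|\lambda\mu|$. So we may assume that
$x=(1+\gamma)/(1+Y)>1$ and $H=Z$. The second equation in \eqref{system} then
reads $xY=\gamma v$. Hence $x=1+\gamma(1-v)$ and $0\le v<1$. The first equation
gives
\[
Z=\frac{x(1-(p-1)Y)}{1-(p-1)\gamma}
=\frac{1+\gamma-p\gamma v}{1-(p-1)\gamma}=(1-v)R+v.
\]
Thus $(x,v,Z,Z)=(1-v)(1+\gamma,0,R,R)+vQ_+$. By the concavity of $F-L$ and
\eqref{axis},
\[
F(x,v,Z,Z)\ge(x-1)v+(1-v)\gamma R=\gamma Z-\gamma v^2=\gamma Z-xvY,
\]
which is the value of $\cB_p$.

\emph{Step 3: case A.} The function $F$ is even and concave in $x$, so
\eqref{axis} gives $F(0,0,R,R)\ge\gamma R$. Using \eqref{hom} and letting
$\gamma\to c$, we get $F(0,0,Z,H)\ge cZ^{1/p}H^{1/q}$ for all $Z,H>0$. Now let
$x,v\ge0$, $Z>x^p$ and $H>v^q$. For $t<1$ close to $1$, write
\[
(x,v,Z,H)=t\Big(\frac xt,\frac vt,\frac{x^p}{t^p},\frac{v^q}{t^q}\Big)
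+(1-t)\Big(0,0,\frac{Z-t^{1-p}x^p}{1-t},\frac{H-t^{1-q}v^q}{1-t}\Big).
\]
Since $F$ is concave and nonnegative,
\[
F(x,v,Z,H)\ge c\,(Z-t^{1-p}x^p)^{1/p}(H-t^{1-q}v^q)^{1/q}.
\]
Letting $t\to1$ finishes the proof.
\end{proof}

\end{document}
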